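\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Quantum isometries via partial traces]{Quantum isometries of polygonal spheres via partial traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Banica's computation of the quantum isometry groups of the 9 main polygonal spheres. The relations of a sphere in a given degree are encoded by a projection, which is an intertwiner for any affine action. This settles 6 cases at once, and a partial trace settles the other 3. The method also answers two questions left open by Banica, and proves the complex version of his theorem, with one entry corrected.
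\end{abstract}

\maketitle

\section*{Introduction}

Quantum isometry groups were introduced by Goswami \cite{gos}, and noncommutative spheres are among their basic examples. The usual sphere has a half-liberated and a free version \cite{bgo}, and there are two further spheres obtained by twisting \cite{ba1}. In \cite{ba2}, Banica completed these 5 spheres by their intersections:
$$\xymatrix@R=9mm@C=12mm{
S^{N-1}_\mathbb R\ar[r]&S^{N-1}_{\mathbb R,*}\ar[r]&S^{N-1}_{\mathbb R,+}\\
S^{N-1,1}_\mathbb R\ar[r]\ar[u]&S^{N-1,1}_{\mathbb R,*}\ar[r]\ar[u]&\bar{S}^{N-1}_{\mathbb R,*}\ar[u]\\
S^{N-1,0}_\mathbb R\ar[r]\ar[u]&\bar{S}^{N-1,1}_\mathbb R\ar[r]\ar[u]&\bar{S}^{N-1}_\mathbb R\ar[u]}$$

His main result, \cite[Theorem 5.6]{ba2}, identifies their quantum isometry groups. For $N\geq3$, and in the same positions, they are:
$$\begin{matrix}
O_N&\quad&O_N^*&\quad&O_N^+\\[2mm]
H_N&&H_N^{[\infty]}&&\bar{O}_N^*\\[2mm]
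H_N^+&&H_N&&\bar{O}_N
\end{matrix}$$

The proof in \cite{ba2} goes sphere by sphere. Six entries are quoted from \cite{ba1}, \cite{bbc}, \cite{bgo}, and one is reduced to classical geometry. Each of the last two requires expanding the coaction on cubic monomials, and then solving a system of noncommutative equations in the coordinates $u_{ij}$. The theorem reappears in the survey \cite{ba3}, and we know of no essentially different proof.

Here we prove all 9 entries, quoting none of them, and with no such system to solve. To a sphere we attach scalar projections $P_k$, which record the linear relations between its monomials of degree $k$. They are intertwiners for any quantum group which acts. For the 6 quoted entries, this is just the definition of the expected quantum group. For the other 3, a partial trace produces the projection $D(e_i\otimes e_j)=\delta_{ij}e_i\otimes e_j$ which defines $H_N^+$. The central sphere, the hardest case in \cite{ba2}, comes down to the count
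$$2\,(id\otimes id\otimes Tr)P_3=3+(N-2)D.$$

The tools are known ones. Describing the symmetries of an algebra by its space of relations goes back to Manin \cite{man}, and the ranges of the $P_k$ form a subproduct system in the sense of \cite{sso}; see \cite{hne} for quantum symmetries of such systems. Our use of the antipode is the usual complete reducibility argument \cite{wor}, and is a coordinate-free form of the trick of Bhowmick and Goswami \cite{bhg}, used repeatedly in \cite{ba2}. Partial traces are the capping operation for easy quantum groups \cite{bcs}. Our contribution is the observation that these tools, applied to $P_k$, replace the case-by-case computations.

Sections 1--3 contain the whole proof: in 1 we compute the projections, in 2 we treat 6 spheres, and in 3 the remaining ones. Sections 4--5 are complements, on the free polygonal sphere and on the complex case. Results of \cite{ba2} are numbered as in the arXiv version.

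\section{Spheres and monomials}

Let $N\geq2$. The algebra $C(S^{N-1}_{\mathbb R,+})$ is the universal $C^*$-algebra on self-adjoint generators $x_1,\ldots,x_N$ with $\sum_ix_i^2=1$. Subspaces $X\subset S^{N-1}_{\mathbb R,+}$ correspond to its quotients $C(X)$.

For a word $I=i_1\ldots i_k$ in the letters $1,\ldots,N$ we put $x_I=x_{i_1}\ldots x_{i_k}$ and $e_I=e_{i_1}\otimes\ldots\otimes e_{i_k}\in(\mathbb C^N)^{\otimes k}$. We write $\tilde I$ for the reversed word, and we call $I$ injective if no letter is repeated. A dot stands for no symbol in the untwisted case, where we set $\varepsilon=1$, and for a bar in the twisted case, where we set $\varepsilon=-1$. Finally, $\varepsilon_I=\varepsilon$ if $I$ is injective, and $\varepsilon_I=1$ otherwise.

\begin{definition}
The spheres $\dot S^{N-1}_\mathbb R$ and $\dot S^{N-1}_{\mathbb R,*}$ are defined by the relations $x_I=\varepsilon_Ix_{\tilde I}$, for the words of length $2$ and $3$ respectively. For $1\leq d\leq N$, the polygonal version $\dot S^{N-1,d-1}_{\mathbb R,\times}$ of a sphere $\dot S^{N-1}_{\mathbb R,\times}$ has the further relations $x_I=0$, for $I$ injective of length $d+1$.
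\end{definition}

At $d=N$ there are no further relations. Our main object is the following.

\begin{definition}
For $X\subset S^{N-1}_{\mathbb R,+}$, let $P_k=P_k(X)$ be the orthogonal projection onto
$$E_k(X)=\Big\{\sum_I\varphi(x_I)e_I\ \Big|\ \varphi\in C(X)^*\Big\}\subset(\mathbb C^N)^{\otimes k}.$$
\end{definition}

The dimension of $E_k(X)$ is that of the span of the $x_I$. By applying the maps $id\otimes\varphi$ we see that, for a matrix $B$ with entries in any algebra,
\begin{equation}\label{slice}
\sum_JB_{IJ}\otimes x_J=0\ \text{ for all }I\quad\iff\quad BP_k=0.
\end{equation}

In the degrees that we need, our spheres have only the obvious relations:

\begin{proposition}\label{spaces}
Call a tensor $\eta=\sum_I\eta_Ie_I$ $d$-sparse if $\eta_I=0$ whenever $I$ contains more than $d$ different letters.
\begin{enumerate}
\item $E_k(\dot S^{N-1,d-1}_\mathbb R)$ consists of the $d$-sparse tensors such that exchanging two adjacent different letters of $I$ multiplies $\eta_I$ by $\varepsilon$.

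\item For $d\geq2$, $E_3(\dot S^{N-1,d-1}_{\mathbb R,*})$ consists of the $d$-sparse tensors with $\eta_I=\varepsilon_I\eta_{\tilde I}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The monomials $x_I$ satisfy these linear equations, hence so do the elements of $E_k$. Let $\mathcal B$ be the set of words with at most $d$ different letters which are nondecreasing, in case (1), or satisfy $i_1\leq i_3$, in case (2). A solution of the equations is determined by its coordinates in $\mathcal B$. It is therefore enough to show that the $x_I$, $I\in\mathcal B$, are linearly independent.

We use the model $x_i\mapsto t_i\otimes g_i\otimes c_i$, where:
\begin{itemize}
\item $t_i$ are the coordinate functions on the classical space $S^{N-1,d-1}_\mathbb R$.

\item $g_i=1$ in case (1). In case (2), $g_i$ is the involution $v\mapsto e_i-v$ of $\mathbb Z^N$, viewed in the group $C^*$-algebra of $\mathbb Z^N\rtimes\mathbb Z_2$, as in \cite{bve}.

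\item $c_i=1$ in the untwisted case. In the twisted case, the $c_i$ are pairwise anticommuting self-adjoint unitary matrices.
\end{itemize}

The product $g_ig_jg_l$ is the map $v\mapsto e_i-e_j+e_l-v$, which is symmetric in $i,l$. Also $c_I=\varepsilon_Ic_{\tilde I}$ in lengths $2,3$. Thus the model satisfies the relations of the sphere.

A homogeneous polynomial vanishing on $S^{N-1,d-1}_\mathbb R$ vanishes on each $d$-dimensional coordinate subspace. So the commutative monomials of degree $k$ involving at most $d$ variables are linearly independent there. Now $I\in\mathcal B$ is determined by $t_I$ in case (1). In case (2), $I=ijl$ is determined by $t_I$ and $g_I$, which give $e_i+e_j+e_l$ and $e_i-e_j+e_l$. Hence the $t_I\otimes g_I$, $I\in\mathcal B$, are linearly independent, and since $c_I\neq0$ the result follows.
\end{proof}

\section{Actions and intertwiners}

The algebra $C(O_N^+)$ is generated by the self-adjoint entries of a universal unitary matrix $u=(u_{ij})$, see \cite{wan}. For a closed subgroup $G\subset O_N^+$, let $u^{\otimes k}$ be the matrix with entries $u_{IJ}=u_{i_1j_1}\ldots u_{i_kj_k}\in C(G)$. An intertwiner of $G$ is a scalar matrix $A$ with $Au^{\otimes k}=u^{\otimes l}A$. Intertwiners are stable under linear combinations, products, tensor products and adjoints, and the antipode is a linear map with $S(u_{IJ})=u_{JI}^*$. This is all that we need from the general theory \cite{wor}.

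For $k=2,3$, define $T_ke_I=\varepsilon_Ie_{\tilde I}$. Let $De_{ij}=\delta_{ij}e_{ij}$, and let $D_{rs}$ be the projection of $(\mathbb C^N)^{\otimes3}$ onto the span of the $e_I$ with $i_r=i_s$. The quantum groups in the theorem have the following presentations, see \cite{ba1}, \cite{bbc}, \cite{bcs}. A line of $u$ is a row or a column, and entries are called distinct when their positions are.

\begin{definition}\label{groups}
We consider the following closed subgroups of $O_N^+$.
\begin{enumerate}
\item $\dot O_N$ and $\dot O_N^*$: $u_{IJ}=\varepsilon_I\varepsilon_Ju_{\tilde I\tilde J}$, for the words of length $2$ and $3$ respectively.

\item $H_N^+$: $ac=0$, for distinct entries $a,c$ on a line.

\item $H_N^{[\infty]}$: $abc=0$, for distinct entries $a,c$ on a line, and any entry $b$.

\item $H_N$: the group of signed permutation matrices.
\end{enumerate}
\end{definition}

The relations in (1) say, entry by entry, that $T_2$, respectively $T_3$, is an intertwiner. Those in (2) say that $D$ is an intertwiner, and those in (3) that $D_{13}$ is one.

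We say that $G$ acts on $X$ if $x_i\mapsto X_i=\sum_ju_{ij}\otimes x_j$ defines a morphism $\Phi:C(X)\to C(G)\otimes C(X)$. The quantum isometry group $G^+(X)$ is the largest $G\subset O_N^+$ acting on $X$. The $X_i$ are always self-adjoint, with $\sum_iX_i^2=1$, so $G^+(S^{N-1}_{\mathbb R,+})=O_N^+$.

\begin{proposition}\label{criterion}
If $G$ acts on $X$, then each $P_k(X)$ is an intertwiner of $G$. Conversely, if $X\subset S^{N-1}_{\mathbb R,+}$ is defined by homogeneous relations of degree $k$, and $P_k(X)$ is an intertwiner of $G$, then $G$ acts on $X$.
\end{proposition}

\begin{proof}
Put $P=P_k(X)$ and $U=u^{\otimes k}$, so that $X_I=\sum_JU_{IJ}\otimes x_J$. The matrix $1-P$ annihilates the column $(x_I)$. If $G$ acts, it annihilates $(X_I)$ as well, so $(1-P)UP=0$ by \eqref{slice}. The antipode turns this into $(1-P)U^*P=0$, whose adjoint is $PU(1-P)=0$. Thus $UP=PUP=PU$.

Conversely, write the relations of $X$ as $\sum_JR_{IJ}x_J=0$, with $R$ scalar. Then $RP=0$, so $RUP=RPU=0$. By \eqref{slice}, the $X_i$ satisfy the relations.
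\end{proof}

\begin{theorem}\label{six}
We have $G^+(S^{N-1}_{\mathbb R,+})=O_N^+$, and
$$G^+(\dot S^{N-1}_\mathbb R)=\dot O_N,\qquad G^+(\dot S^{N-1}_{\mathbb R,*})=\dot O_N^*,\qquad G^+(S^{N-1,0}_\mathbb R)=H_N^+.$$
\end{theorem}

\begin{proof}
The free case was noted above. The other spheres are defined in degrees $2,3,2$ respectively. By Proposition \ref{spaces}, their projections in these degrees are $(1+T_2)/2$, $(1+T_3)/2$ and $D$. Now apply Proposition \ref{criterion}.
\end{proof}

\section{Partial traces}

For an operator $A$ on $(\mathbb C^N)^{\otimes k+1}$, let $\tr A$ be its partial trace over the last factor, the operator on $(\mathbb C^N)^{\otimes k}$ given by $(\tr A)_{IJ}=\sum_aA_{Ia,Ja}$.

\begin{lemma}\label{trace}
If $A$ is an intertwiner of $G$, then so is $\tr A$.
\end{lemma}

\begin{proof}
The vector $\xi=\sum_ae_a\otimes e_a$ is fixed by $u^{\otimes2}$, because $uu^t=1$, and we have $\tr A=(1\otimes\xi^*)(A\otimes1)(1\otimes\xi)$.
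\end{proof}

We begin with the two entries $H_N$. Only $d=2$ is needed, but the proof is the same for all $d$. The twisted case with $d\geq3$ was conjectured at the end of \cite[Section 3]{ba2}.

\begin{proposition}\label{hn}
For $2\leq d\leq N-1$ we have $G^+(\dot S^{N-1,d-1}_\mathbb R)=H_N$.
\end{proposition}

\begin{proof}
Signed permutations preserve the relations of $X=\dot S^{N-1,d-1}_\mathbb R$, so $H_N$ acts. Suppose that $G$ acts. Since $P_2(X)=(1+T_2)/2$ we have $G\subset\dot O_N$, and so $G$ acts on $\dot S^{N-1}_\mathbb R$ too.

Let $Q_k$ vanish on the non-injective words of length $k$, and be the symmetrizer ($\varepsilon=1$) or the antisymmetrizer ($\varepsilon=-1$) on the injective ones. By Proposition \ref{spaces} (1),
$$Q_{d+1}=P_{d+1}(\dot S^{N-1}_\mathbb R)-P_{d+1}(X),$$
so $Q_{d+1}$ is an intertwiner. The entry $(Q_k)_{IJ}$ is $\pm1/k!$ if $I$ is injective and $J$ is a rearrangement of $I$, and is $0$ otherwise. Appending a new letter to both words preserves the sign, and there are $N-k$ new letters. Hence
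$$\tr Q_{k+1}=\frac{N-k}{k+1}\,Q_k.$$

Taking $k=d,\ldots,2$ shows that $Q_2$ is an intertwiner, and then so is $D=P_2(X)-Q_2$. Thus distinct entries on a line of $u$ have product zero, while all other pairs of entries commute, because $G\subset\dot O_N$. So $G$ is a group of orthogonal matrices with one nonzero entry on each line, that is, $G\subset H_N$.
\end{proof}

There remains the central sphere.

\begin{proposition}\label{central}
For $N\geq3$ we have $G^+(S^{N-1,1}_{\mathbb R,*})=H_N^{[\infty]}$.
\end{proposition}

\begin{proof}
By Proposition \ref{spaces} (2), the projection $P=P_3$ is given by $Pe_I=0$ for $I$ injective, and $Pe_I=(e_I+e_{\tilde I})/2$ otherwise. The reverse of $ija$ ends with $a$ only when it equals $ija$, so $\tr P$ is diagonal. In its entry at $ij$, the letter $a=i$ contributes $1$, and each other letter $a$ with $ija$ non-injective contributes $1/2$. There are $N-1$ such letters if $i=j$, and one if $i\neq j$. Therefore
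\begin{equation}\label{count}
2\tr P=3+(N-2)D.
\end{equation}

If $G$ acts, it follows that $D$ is an intertwiner, and so are $D_{12}=D\otimes1$ and $D_{23}=1\otimes D$. Since $P$ fixes the vectors $e_{iji}$ and kills the injective words, we have
\begin{equation}\label{outer}
D_{13}=P(1-D_{12})(1-D_{23})+D_{12}D_{23}.
\end{equation}
So $D_{13}$ is an intertwiner, and $G\subset H_N^{[\infty]}$.

For the converse we first rederive two known properties of $H_N^{[\infty]}$, see \cite{bcs}, \cite{rwe}. If $a,c$ are distinct entries on a line, then $(ac)^*ac=c\cdot aac=0$, so $ac=0$. Next, for any entries $a,b$, summing over the entries $c$ in the row of $a$ gives $a^2b=a^2b\sum_cc^2=a^2ba^2$. This is self-adjoint, so $a^2$ is central.

By the first property and the defining relations, for words of length $2$ or $3$ we have $u_{IJ}=0$ unless $I,J$ have their repetitions in the same positions. Hence $X_iX_jX_k=0$ for $i,j,k$ distinct, and $X_i^2=\sum_ju_{ij}^2\otimes x_j^2$. The $x_j^2$ are central by half-commutation, so $X_i^2$ is central. This gives $X_iX_jX_k=X_kX_jX_i$ when $i=j$ or $j=k$, and the case $i=k$ is trivial. Thus $H_N^{[\infty]}$ acts.
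\end{proof}

We have reached Banica's theorem:

\begin{theorem}\label{main}
For $N\geq3$, the $9$ spheres on the left have the quantum isometry groups on the right:
$$\begin{matrix}
S^{N-1}_\mathbb R&S^{N-1}_{\mathbb R,*}&S^{N-1}_{\mathbb R,+}\\[2mm]
S^{N-1,1}_\mathbb R&S^{N-1,1}_{\mathbb R,*}&\bar{S}^{N-1}_{\mathbb R,*}\\[2mm]
S^{N-1,0}_\mathbb R&\bar{S}^{N-1,1}_\mathbb R&\bar{S}^{N-1}_\mathbb R
\end{matrix}
\qquad\longmapsto\qquad
\begin{matrix}
O_N&O_N^*&O_N^+\\[2mm]
H_N&H_N^{[\infty]}&\bar{O}_N^*\\[2mm]
H_N^+&H_N&\bar{O}_N
\end{matrix}$$
\end{theorem}

\begin{proof}
Combine Theorem \ref{six}, Proposition \ref{hn} at $d=2$, and Proposition \ref{central}.
\end{proof}

The hypothesis $N\geq3$, implicit in \cite[Theorem 5.6]{ba2}, is necessary. At $N=2$ there are no injective words of length $3$. The three spheres of this section are then $S^1_\mathbb R,\bar S^1_\mathbb R,S^1_{\mathbb R,*}$, and Theorem \ref{six} gives $O_2,\bar O_2,O_2^*$.

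\section{The free polygonal sphere}

The next result was expected in \cite[Section 5]{ba2}, where the obstacle was the lack of a model in which to test linear independence. Since the partial trace preserves inequalities, we can do without one.

\begin{theorem}
For $N\geq3$ we have $G^+(S^{N-1,1}_{\mathbb R,+})=H_N^{[\infty]}$.
\end{theorem}

\begin{proof}
For $H_N^{[\infty]}$, the relations $X_iX_jX_k=0$ with $i,j,k$ distinct follow as in Proposition \ref{central}. So this quantum group acts.

Let $P=P_3(S^{N-1,1}_{\mathbb R,+})$ and $A=\tr P$, and let $L$ be the projection onto the span of the non-injective words of length $3$. Then
$$P_3(S^{N-1,1}_{\mathbb R,*})\leq P\leq L.$$
The diagonal sign matrices $s$ act on the sphere, so $A$ commutes with each $s\otimes s$, and hence with their average $D$. By \eqref{count}, we have $A\geq(N+1)/2\geq2$ on the range of $D$. For a unit vector $v\in\ker D$, on the other hand,
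$$\langle Av,v\rangle=\sum_a\|P(v\otimes e_a)\|^2\leq\sum_a\|L(v\otimes e_a)\|^2=2.$$

Equality would force $L(v\otimes e_a)\in E_3$ for all $a$. But each $\eta\in E_3$ satisfies $\sum_c\eta_{bcc}=\sum_c\eta_{ccb}$, because $\sum_cx_c^2=1$. For $\eta=L(v\otimes e_a)$ this reads $v_{ba}=0$, and we would get $v=0$. So $A<2$ on $\ker D$, and $D$ is a spectral projection of $A$.

Thus if $G$ acts, $D$ is an intertwiner. The bounds on $P$ show that it fixes the $e_{iji}$ and kills the injective words, so \eqref{outer} holds, and $G\subset H_N^{[\infty]}$.
\end{proof}

\section{The complex case}

The free complex sphere has coordinates $z_i$ with $\sum_iz_iz_i^*=\sum_iz_i^*z_i=1$. We consider actions $z_i\mapsto\sum_ju_{ij}\otimes z_j$ of closed subgroups of $U_N^+$, for which $u$ and $\bar u=(u_{ij}^*)$ are both unitary.

We now use the $2N$ letters $i,i^*$, with $i^{**}=i$ and $|i|=|i^*|=i$. We set $x_i=z_i$, $x_{i^*}=z_i^*$, and replace $u$ by $w=u\oplus\bar u$. In the notions of injective word and of sparse tensor, and in $D,D_{rs}$, letters $p,q$ count as equal when $|p|=|q|$. With this reading, Definition 1.1 gives the complex spheres $\dot S^{N-1,d-1}_\mathbb C$ and $\dot S^{N-1,d-1}_{\mathbb C,**}$ of \cite{ba2}, and $T_k,Q_k,L$ are defined as before.

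Requiring $T_2,T_3,D,D_{13}$ to be intertwiners defines $\dot U_N,\dot U_N^{**},K_N^+,K_N^{[\infty]}$ respectively, and we put $K_N=\mathbb T\wr S_N$. For entries $a,b,c$ of $u$, let $\alpha\in\{a,a^*\}$, $\beta\in\{b,b^*\}$, $\gamma\in\{c,c^*\}$. The relations of $K_N^+$ are $\alpha\gamma=0$ for $a,c$ distinct on a line. Inserting the row sums $\sum_cc^*c=\sum_ccc^*=1$ gives $a=aa^*a$ and $aa^*=aa^*a^*a=a^*a$, which is the usual description of $K_N^+$ by normal partial isometries. The relations of $K_N^{[\infty]}$ are $\alpha\beta\gamma=0$ for such $a,c$, and taking $\alpha^*\alpha\gamma=0$ shows that $K_N^{[\infty]}\subset K_N^+$.

In \cite[Theorem 6.5]{ba2} the central entry is given as $K_N^{[\infty]}$, but this is too large. Indeed, $K_N^{[\infty]}$ contains the dual of the free group, with $u_{ij}=\delta_{ij}g_i$. This cannot act on $S^{N-1,1}_{\mathbb C,**}$, because $z_1^2z_2=z_2z_1^2\neq0$ there, while $g_1^2g_2\neq g_2g_1^2$.

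\begin{definition}
$K_N'\subset K_N^{[\infty]}$ is defined by the further relations $\alpha\beta\gamma=\gamma\beta\alpha$, whenever two of the entries $a,b,c$ coincide.
\end{definition}

The projection $L=1-(1-D_{12})(1-D_{23})(1-D_{13})$ is an intertwiner of $K_N^{[\infty]}$, and the new relations say that $T_3L$ is one too, with $T_3$ untwisted. So $K_N'$ is a quantum group. In the real case these relations are automatic, because squares are central.

\begin{theorem}
For $N\geq3$, the quantum isometry groups of the $9$ complex spheres, arranged as in Theorem \ref{main}, are:
$$\begin{matrix}
U_N&\quad&U_N^{**}&\quad&U_N^+\\[2mm]
K_N&&K_N'&&\bar{U}_N^{**}\\[2mm]
K_N^+&&K_N&&\bar{U}_N
\end{matrix}$$
\end{theorem}

\begin{proof}
The free case follows from the unitarity of $u,\bar u$. Proposition \ref{criterion} and Lemma \ref{trace} hold for $w$ with the same proofs, taking $\xi=\sum_pe_p\otimes e_{p^*}$. Call the set of starred positions of a word its colour. Since $w$ is a direct sum, the projection onto each colour is an intertwiner. So if $A$ is an intertwiner, then so is the matrix $A^\circ$ obtained by erasing the entries between words of different colours.

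(1) \emph{The spheres $\dot S^{N-1,d-1}_\mathbb C$.} Proposition \ref{spaces} (1) holds, with no sign for the exchange of $p,p^*$. Indeed, we can use the model $z_i\mapsto t_i\otimes c_i$ with $t\in S^{N-1,d-1}_\mathbb C$, where the monomials of degree $k$ in $t_i,\bar t_i$ involving at most $d$ indices are linearly independent. For $d\geq2$ we get $P_2=(1+T_2)/2$, which settles $d=N$.

At $d=1$ we get $P_2=D(1+T_2)/2$. The matrix $P_2^\circ$ is diagonal, with support projection $D$, so any $G$ which acts lies in $K_N^+$. Conversely, for $K_N^+$ the products $X_pX_q$ vanish when $|p|\neq|q|$, and $X_iX_i^*=\sum_ju_{ij}u_{ij}^*\otimes z_jz_j^*=X_i^*X_i$. So $K_N^+$ acts.

At $d=2$ we argue as in Proposition \ref{hn}, now with $3\tr Q_3=2(N-2)Q_2$. If $G$ acts, then $P_2-Q_2=D(1+T_2)/2$ is an intertwiner, so $G\subset\dot U_N\cap K_N^+=K_N$. Conversely, $K_N$ preserves the relations.

(2) \emph{The relations of $\dot S^{N-1,d-1}_{\mathbb C,**}$, for $d\geq2$.} Let $M$ be the space of $d$-sparse tensors fixed by $T_3$, and put
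$$\omega=\sum_i(e_{ii^*}-e_{i^*i}),\qquad F=\{\omega\otimes v-v\otimes\omega\mid v\in\mathbb C^{2N}\}.$$
Both $E_3$ and $F$ lie in $M$, and they are orthogonal because $\sum_iz_iz_i^*=\sum_iz_i^*z_i$. We claim that $M=E_3\oplus F$. As $M,F$ are stable under conjugation of coefficients, it is enough to show that any $\eta\in M$ with $\sum_I\eta_Ix_I=0$ lies in $F$. The coefficient of $e_{pp^*p}$ in $\omega\otimes v-v\otimes\omega$ is $\pm2v_p$. After subtracting an element of $F$, we may therefore assume that $\eta_{pp^*p}=0$ for all $p$.

Fix $d$ indices, and let $y\in\mathbb C^{2N}$ vary among the vectors supported on the corresponding $2d$ letters. When $\sum_i|y_i|^2=\sum_i|y_{i^*}|^2=1$, we have a model of the sphere, of the type introduced in \cite{bdu}:
$$x_p\mapsto\begin{pmatrix}0&y_p\\ \bar y_{p^*}&0\end{pmatrix}\otimes c_{|p|}.$$
Its upper right corner shows that $f(y)=\sum\eta_{pqr}\,y_p\bar y_{q^*}y_r\,c_{|p|}c_{|q|}c_{|r|}$ vanishes on the zero set of $h(y)=\sum_i(|y_i|^2-|y_{i^*}|^2)$. Divide $f$ by $h$, as polynomials in one variable ${\rm Re}\,y_i$. The remainder has degree at most $1$, and has two roots for an open set of values of the other variables, so it is zero. Thus $f=h\ell$, and $\ell$ is complex linear by homogeneity. Comparing the coefficients of $y_p^2\bar y_p$ gives $\ell=0$, so $f=0$. Since $T_3\eta=\eta$, the coefficient of $y_p\bar y_{q^*}y_r$ in $f$ is $\eta_{pqr}$ times an invertible matrix. Varying the $d$ indices gives $\eta=0$, as required.

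(3) \emph{The half-liberated spheres.} The vector $\omega$ is the difference of the two colour components of $\xi$, so it is fixed, and the projection onto $F$ is an intertwiner of $U_N^+$. By (2), $G$ acts if and only if the projection $P$ onto $M$ is an intertwiner. At $d=N$ we have $P=(1+T_3)/2$, which gives $\dot U_N^{**}$.

For the central sphere we have $P=(1+T_3)L/2$, which is an intertwiner of $K_N'$. Conversely, suppose that $G$ acts. In the count leading to \eqref{count}, the numbers $N-1$ and $1$ become $2N-1$ and $3$. Hence $2\tr P=5+2(N-2)D$, and $D$ is an intertwiner. So is
$$P^\circ(1-D_{12})(1-D_{23})+D_{12}D_{23},$$
which is diagonal with support projection $D_{13}$. Thus $G\subset K_N^{[\infty]}$. Then $T_3L=2P-L$ is an intertwiner as well, and $G\subset K_N'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ba1}T. Banica, Liberations and twists of real and complex spheres, {\em J. Geom. Phys.} {\bf 96} (2015), 1--25.

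\bibitem{ba2}T. Banica, Quantum isometries of noncommutative polygonal spheres, {\em M\"unster J. Math.} {\bf 8} (2015), 253--284; arXiv:1501.05229.

\bibitem{ba3}T. Banica, Quantum isometries, noncommutative spheres, and related integrals, {\em Banach Center Publ.} {\bf 111} (2017); arXiv:1601.02159.

\bibitem{bbc}T. Banica, J. Bichon and B. Collins, The hyperoctahedral quantum group, {\em J. Ramanujan Math. Soc.} {\bf 22} (2007), 345--384.

\bibitem{bcs}T. Banica, S. Curran and R. Speicher, Classification results for easy quantum groups, {\em Pacific J. Math.} {\bf 247} (2010), 1--26.

\bibitem{bgo}T. Banica and D. Goswami, Quantum isometries and noncommutative spheres, {\em Comm. Math. Phys.} {\bf 298} (2010), 343--356.

\bibitem{bve}T. Banica and R. Vergnioux, Invariants of the half-liberated orthogonal group, {\em Ann. Inst. Fourier} {\bf 60} (2010), 2137--2164.

\bibitem{bhg}J. Bhowmick and D. Goswami, Quantum isometry groups: examples and computations, {\em Comm. Math. Phys.} {\bf 285} (2009), 421--444.

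\bibitem{bdu}J. Bichon and M. Dubois-Violette, Half-commutative orthogonal Hopf algebras, {\em Pacific J. Math.} {\bf 263} (2013), 13--28.

\bibitem{gos}D. Goswami, Quantum group of isometries in classical and noncommutative geometry, {\em Comm. Math. Phys.} {\bf 285} (2009), 141--160.

\bibitem{hne}E. Habbestad and S. Neshveyev, Subproduct systems with quantum group symmetry, arXiv:2111.10911.

\bibitem{man}Yu. I. Manin, {\em Quantum groups and non-commutative geometry}, CRM, Montr\'eal (1988).

\bibitem{rwe}S. Raum and M. Weber, A connection between easy quantum groups, varieties of groups and reflection groups, arXiv:1212.4742.

\bibitem{sso}O. Shalit and B. Solel, Subproduct systems, {\em Doc. Math.} {\bf 14} (2009), 801--868.

\bibitem{wan}S. Wang, Free products of compact quantum groups, {\em Comm. Math. Phys.} {\bf 167} (1995), 671--692.

\bibitem{wor}S. L. Woronowicz, Compact matrix pseudogroups, {\em Comm. Math. Phys.} {\bf 111} (1987), 613--665.

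\end{thebibliography}

\end{document}
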